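# Dominance and breakdown of the non-principal saddle in the negative coupling O(N) model in 2d

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been proposed that the two-dimensional O(N) model with an upside-down quartic potential is solved at large N, for all temperatures, by uniform saddles on a non-principal Riemann sheet. I give an integration contour on which the lattice action of this model is real and non-negative for every $N\ge2$, and derive the non-principal sheet from it. For an explicit range of lattice parameters, the non-principal saddle is proved to give the exact large N free energy. In the continuum, it is proved to be the unique global minimum of the effective action among all smooth periodic configurations, at all temperatures for weak coupling and at high temperature for any coupling. Above half the critical coupling, non-uniform configurations have lower free energy than every uniform saddle at low temperature, so the proposal fails there.

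## I. Introduction

A path integral is specified by an action and a domain of integration. For a potential bounded from below, the domain needs little thought because real fields will do. For an upside-down quartic potential, it is the central question. A suitable complex contour gives a real spectrum in quantum mechanics [1], and the corresponding theory in four dimensions is asymptotically free [2]. At large N one can study such field theories through the gap equation, but its solutions become complex at high temperature [3,4].

For two dimensions, Romatschke [5] found real saddles by continuing the pole mass to negative values. He matched them to quantum mechanics as $T\to\infty$ and concluded that they solve the model at all temperatures. However, no convergent two-dimensional integral was shown to contain these saddles. Only uniform saddles were compared, and fluctuations were examined only at $T=0$ and $T\to\infty$. More recently, an approximate resummation for $N=1$ has been used to argue that higher sheets are unnecessary [6].

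The usual contours are not well suited to settling the matter. The product of one-component contours diverges for $N>1$ already on a single site [7], and the contours used in lattice studies have complex weights [7–9]. Real actions are known in quantum mechanics [10–12]. The closest field theory result is due to Bateman and Turok [13] (see also [14]). They relate a massless O(1,1) model with negative coupling to a positive four-derivative action, and their transformation is the $N=2$ case of the one used below. I also borrow horospherical coordinates and the convexity of the spanning tree determinant from hyperbolic sigma models [15,16]. Modulated solutions of the two-dimensional gap equation were considered in Ref. [17].

Section II defines the model for every $N\geq 2$ by a convergent integral without a sign problem. Section III computes its large N free energy on the lattice. Section IV shows that in the continuum the saddle of Ref. [5] is the global minimum whenever

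$$T^2\ \ge\ c_1\,g\,\ln\frac{c_2\,g}{\Lambda^2}. \tag{1}$$

Here $-g$ is the coupling, $\Lambda$ is the $\overline{\rm MS}$ scale, and $c_1,c_2$ are positive numerical constants. For $g\le\Lambda^2/c_2$, condition (1) holds at every $T>0$. Section V shows that some restriction is necessary: for $g>g_{\rm crit}/2$, with $g_{\rm crit}=\pi e\Lambda^2$, no uniform saddle dominates at low temperature.

## II. Setup of the Problem

Consider a square lattice with $M\ge3$ sites around the thermal circle and $L$ slices along $x$, with free ends. In lattice units $T=1/M$, and the action is

$$S=\sum_p\left[\frac12\vec\phi_p\cdot(-\Delta\vec\phi)_p+\frac{m_B^2}{2}\vec\phi_p^{\,2}-\frac gN\big(\vec\phi_p^{\,2}\big)^2\right],\qquad g>0. \tag{2}$$

With the lattice spacing $a$ restored, the continuum limit is taken with $m_B^2=\frac g\pi\ln\frac{32}{a^2\Lambda^2}$. This reproduces the renormalized gap equation of Ref. [5]. All free energy densities below are per field component.

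### A. Uniform saddles

For a constant auxiliary mass squared $y$, the renormalized free energy density on the principal sheet is [5]

$$V(y)=\frac{y^2}{16g}+\frac{y}{8\pi}\ln\frac{e\Lambda^2}{y}+T\int\frac{dk}{2\pi}\ln\left(1-e^{-\sqrt{k^2+y}/T}\right). \tag{3}$$

Its derivative is $V'(y)=\frac{y}{8g}+\frac12{\cal G}(y)$, where ${\cal G}$ is the renormalized propagator at coincident points:

$${\cal G}(y)=\frac{T}{2\sqrt y}+\frac1{4\pi}\ln\frac{\Lambda^2e^{2\gamma_E}}{(4\pi T)^2}+\frac1{2\pi}\sum_{n\ge1}\left[\Big(n^2+\frac{y}{(2\pi T)^2}\Big)^{-1/2}-\frac1n\right].$$

The thermal part of ${\cal G}$ is positive, and the sum is bounded for $y\le T^2$. Therefore

$${\cal G}(y)\ge\frac1{4\pi}\ln\frac{\Lambda^2}{y},\qquad 
{\cal G}(y)=\frac{T}{2\sqrt y}+\frac1{4\pi}\ln\frac{\Lambda^2}{T^2}+O(1)\quad\text{for }y\le T^2. \tag{4}$$

The continuation $\sqrt y\to m\in\mathbb R$ of Ref. [5] gives

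$$\Omega(m)=V(m^2)+\frac T2\,(m-|m|). \tag{5}$$

A non-principal saddle is a stationary point with $m<0$, so it obeys

$$V'(m^2)=\frac{m^2}{8g}+\frac12{\cal G}(m^2)=\frac{T}{2|m|}. \tag{6}$$

A comparison of free energies cannot by itself select this sheet. Continuing also around the branch points of the Matsubara modes $n=\pm1,\dots,\pm k$ subtracts $2T\sum_{n=1}^k\sqrt{(2\pi nT)^2+m^2}$ from (5). The minimum over real $m$ is again a real saddle, and its free energy tends to $-\infty$ as $k$ grows. The selection has to come from a contour.

### B. A contour with real action

For $N\ge2$, write

$$\phi_\pm=\phi_1\pm i\phi_2,\qquad \vec\chi=(\phi_3,\dots,\phi_N),\qquad \rho=\vec\phi^{\,2}=\phi_+\phi_-+\vec\chi^{\,2}.$$

Set $\phi_+=e^u$ and define

$$\sigma_p=e^{-u_p}(\Delta e^u)_p=\sum_{q\sim p}\left(e^{u_q-u_p}-1\right),\qquad H=-\Delta+\sigma. \tag{7}$$

Since $\phi_-(-\Delta\phi_+)=-\sigma(\rho-\vec\chi^{\,2})$, the action becomes

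$$S=\frac12\vec\chi\cdot H\vec\chi+\sum_p\left[\frac{m_B^2-\sigma_p}{2}\rho_p-\frac gN\rho_p^2\right].$$

I choose the contour

$$u_p\in\mathbb R,\qquad\vec\chi_p\in\mathbb R^{N-2},\qquad\rho_p=\frac{N(m_B^2-\sigma_p)}{4g}+ir_p,\quad r_p\in\mathbb R. \tag{8}$$

The Jacobian is constant, because $d\phi_+\,d\phi_-\,d\vec\chi=du\,d\rho\,d\vec\chi$ and the shift of $\rho$ depends only on $u$. On this contour

$$S=\frac12\sum_{\langle pq\rangle}e^{u_p+u_q}\left(e^{-u_p}\vec\chi_p-e^{-u_q}\vec\chi_q\right)^2+\sum_p\left[\frac{N(\sigma_p-m_B^2)^2}{16g}+\frac gNr_p^2\right]. \tag{9}$$

This action is local, real and non-negative.

The contour is preserved by the non-compact transformations $u\to u+\alpha$ and $\vec\chi\to\vec\chi+\vec c\,e^u$ at fixed $\rho$, which belong to $O(N,\mathbb C)$. I remove them with the boundary condition $u_o=0$, $\vec\chi_o=0$ at one site $o$ of the last slice. Integrating over $r$ and $\vec\chi$ gives, up to normalization,

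$$Z=\int\prod_{p\ne o}du_p\;D(u)\,e^{-N{\cal A}(u)},\qquad {\cal A}(u)=\frac12\ln D(u)+\sum_p\frac{(\sigma_p-m_B^2)^2}{16g}. \tag{10}$$

Here $D$ is the determinant of $H$ with row and column $o$ deleted. By (9), $H\ge0$ and its kernel is spanned by $e^u$. The cofactor formula and the matrix-tree theorem then give

$$D(u)=\frac{e^{2u_o}}{\sum_pe^{2u_p}}\,{\det}'H=e^{2u_o-2\sum_pu_p}\sum_{\text{spanning trees}}\ \prod_{\langle pq\rangle\in\text{tree}}e^{u_p+u_q}, \tag{11}$$

where the prime omits the zero eigenvalue. In particular, $\ln D$ is convex in $u$.

The integral converges. If $\xi$ is the largest difference $|u_p-u_q|$ across a link, then some $\sigma_p$ is at least $e^\xi-4$, whereas $|u_p|$ and $|\ln D|$ grow at most linearly with $\xi$. The weight thus decays doubly exponentially. Integration by parts produces no boundary terms, so the O(N) Schwinger–Dyson equations of (2) hold at every site other than $o$.

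As a check, take a single chain with $m_B=0$. There is only one spanning tree, and $D=e^{u_L-u_1}$. In continuum notation, with $W=\partial_xu$ and a total derivative dropped, the action in (10) is

$$\int dx\left[\frac{N}{16g}\left(W'^2+W^4\right)+\frac{N-2}{2}W\right].$$

Its large N minimum lies at $W=-(2g)^{1/3}$, with energy $-\frac38N(2g)^{1/3}$. This is the quantum mechanical result of Ref. [5].

## III. Large N limit on the lattice

By Laplace's method, $-N^{-1}\ln Z\to\min{\cal A}$ as $N\to\infty$.

### A. Origin of the non-principal sheet

First let $u=\bar u_j$ depend only on the slice $j$. Let $h$ be the operator (7) for the chain, and put $\hat\omega_n^2=4\sin^2(\pi n/M)$. Fourier transforming around the circle and applying (11) to both $H$ and $h$ gives

$$D(\bar u)=\frac1M\,e^{\bar u_L-\bar u_1}\prod_{n=1}^{M-1}\det(h+\hat\omega_n^2). \tag{12}$$

Write $W_j=\bar u_{j+1}-\bar u_j$, and let $s$ be the mean of the $W_j$. One has $h=q^Tq$ with $(q\varphi)_j=e^{-W_j/2}\varphi_{j+1}-e^{W_j/2}\varphi_j$. By the Cauchy–Binet formula, $\kappa^{-L}\det(h+\kappa)$ is the sum over matchings of a path whose successive edges have weights

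$$e^{W_1}/\kappa,\quad e^{-W_1}/\kappa,\quad e^{W_2}/\kappa,\quad\dots,\quad e^{-W_{L-1}}/\kappa .$$

Identifying the two endpoints of the path removes some matchings and so lowers the sum. The logarithm of the resulting sum is convex in the $W_j$ and invariant under their cyclic shifts. At fixed $s$ it is therefore smallest when all $W_j=s$.

For constant slope, the transfer matrix across two edges has trace $(\kappa+2\cosh s)/\kappa$ and determinant $\kappa^{-2}$. Its eigenvalues are $e^{\pm E}/\kappa$, with $2\cosh E=\kappa+2\cosh s$. Hence

$$\det(h+\hat\omega_n^2)\ge\hat\omega_n^2\,e^{(L-1)E_n(s)},\qquad2\cosh E_n(s)=\hat\omega_n^2+2\cosh s,\quad E_n>0. \tag{13}$$

For constant slope, the same transfer matrix shows that (13) is sharp up to a factor bounded in $L$. Thus $u=s(j-L)$ gives ${\cal A}/(ML)\to\Omega_{\rm lat}(s)$, where

$$\Omega_{\rm lat}(s)=\frac{f(s)}2+\frac{(\hat\sigma(s)-m_B^2)^2}{16g},\qquad f(s)=\frac1M\Big[s+\sum_{n=1}^{M-1}E_n(s)\Big], \tag{14}$$

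and $\hat\sigma(s)=2\cosh s-2$.

The zero Matsubara mode contributes $s$ to (14), where the principal sheet would have $|s|$. Every other mode contributes its positive root. Equation (14) is therefore the lattice version of (5), and the mass $m$ is the slope of $u$. The contour contains the sheet of Ref. [5] and excludes the further sheets mentioned below (6).

### B. Exact free energy

Now let $u$ be arbitrary, with slice averages $\bar u_j$ and mean slope $s$. The function $\ln D-2u_o$ is convex and invariant under translations around the circle. Averaging over these translations and using (12) and (13) gives

$$\ln D(u)\ \ge\ \ln D(\bar u)+2(u_o-\bar u_L)\ \ge\ (L-1)Mf(s)+2(u_o-\bar u_L)-{\rm const}.$$

Convexity of $\hat\sigma$ gives

$$\sum_p\sigma_p=\sum_{\langle pq\rangle}\hat\sigma(u_p-u_q)\ge(L-1)M\hat\sigma(s).$$

The boundary term obeys $|u_o-\bar u_L|\le M\ln(4+\max_p\sigma_p)$. It is therefore bounded by an arbitrarily small multiple of $\sum_p(\sigma_p-m_B^2)^2$, plus a constant independent of $L$. Applying the Cauchy–Schwarz inequality to this sum of squares, one obtains

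$$\liminf_{L\to\infty}\frac{\min{\cal A}}{ML}\ \ge\ \min_s\left[\frac{f(s)}2+\frac{(\hat\sigma(s)-m_B^2)_+^2}{16g}\right], \tag{15}$$

where $(\cdot)_+$ denotes the positive part.

The function $f$ is strictly convex, because

$$E_n''=\frac{(\cosh E_n-\cosh s)(1+\cosh s\cosh E_n)}{\sinh^3E_n}>0.$$

Since $f'(0)=1/M$ and $f'(-\infty)=(2-M)/M$, it has a single minimum at some $s_M<0$.

Suppose $m_B^2\le\hat\sigma(s_M)$, and let $m$ minimize the bracket in (15). The bracket is increasing for $s\ge0$, so $m<0$. If $\hat\sigma(m)<m_B^2$, stationarity would force $m=s_M$, a contradiction. The bracket at $m$ thus equals $\Omega_{\rm lat}(m)$, and the lower bound is attained.

**Result 1.** *For every $g>0$ and $m_B^2\le\hat\sigma(s_M)$,*

$$-\lim_{L\to\infty}\lim_{N\to\infty}\frac{\ln Z}{NML}=\min_s\Omega_{\rm lat}(s), \tag{16}$$

*and the minimum lies on the non-principal sheet $s<0$.*

This covers every $M\ge3$ when $m_B^2\le0$. At fixed $M$, $g$ and $\Lambda$, it also covers all sufficiently high temperatures, because $a^2m_B^2\to0$ as $a=1/(MT)\to0$. It does not reach the continuum limit at fixed $T$, where $m_B^2$ diverges logarithmically. That limit requires a stronger bound on the determinant.

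## IV. Dominance of the non-principal saddle in the continuum

### A. Effective action for non-uniform configurations

Consider $u=sx+(\text{a smooth periodic function of }\tau,x)$, with arbitrary amplitude and arbitrary period in $x$. Let $\langle\cdot\rangle$ denote the mean over a period cell, and ${\rm tr}$ the trace per unit area on the infinite cylinder.

The logarithm of the prefactor of ${\det}'H$ in (11) is $(s-|s|)L+O(\ln L)$. The weights in (9) are within bounded factors of those for $u=sx$, so by the min-max principle the non-zero eigenvalues of $H$ are at least ${\rm const}/L^2$. Closing the free ends changes $H$ by a matrix of rank at most $2M$. Eigenvalue interlacing then shows that $\ln{\det}'H$ per unit area tends to ${\rm tr}\ln H$.

Now subtract and add the first two terms of the expansion of ${\rm tr}\ln H$ around any constant $y>0$. Letting $a\to0$ and dropping the vacuum constant gives

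$$\Omega[u]=V(y)+V'(y)\langle\sigma-y\rangle+\frac{\langle(\sigma-y)^2\rangle}{16g}+\frac R2+\frac T2(s-|s|), \tag{17}$$

$$R={\rm tr}\left[\ln H-\ln(-\Delta+y)-\Gamma_y(\sigma-y)\right],\qquad\Gamma_y=(-\Delta+y)^{-1},$$

with $\sigma=\Delta u+(\nabla u)^2$. The remainder $R$ is ultraviolet finite, and (17) does not depend on $y$. For $u=mx$ it reduces to (5).

Let $m<0$ solve (6), choose $y=m^2$, and define

$$v=u-mx,\qquad w=\nabla v,\qquad\delta\sigma=\sigma-m^2=\nabla\!\cdot w+2mw_x+w^2 .$$

Since $\langle\delta\sigma\rangle=\langle w^2\rangle+2m(s-m)$, one has for $s\le0$ the exact relation

$$\Omega[u]-\Omega(m)=\frac{T}{2|m|}\langle w^2\rangle+\frac{\langle\delta\sigma^2\rangle}{16g}+\frac R2 . \tag{18}$$

The last term is non-positive, and it must be controlled for configurations of any size.

### B. A lower bound on the determinant

I will show that there is a numerical constant $C$ such that, for $s\le0$ and every $K\ge\max(T^2,m^2)$,

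$$R\ \ge\ -\left[{\cal G}(m^2)-{\cal G}(K)+C\right]\langle w^2\rangle-\frac CK\langle\delta\sigma^2\rangle. \tag{19}$$

Choose units with $K=1$, so that $|m|\le1$ and the circumference of the cylinder is at least 1. Within this subsection, $C$ may change from line to line. Define

$${\cal E}=\langle w^2+|\nabla w|^2+|w|^4\rangle .$$

*Step 1: the second derivative.* Follow the path $u_t=mx+tv$, and put $b=\nabla u_t$ and $Q=\nabla-b$. Then

$$H=Q^TQ=-\Delta+\sigma_t,\qquad \sigma_t=\nabla\!\cdot b+b^2.$$

For $t<1$ the slope of $u_t$ is negative. The bottom of the spectrum of $H$ has a periodic eigenfunction, which $Q$ cannot annihilate because $e^{u_t}$ is not periodic. Hence $G_z=(H+z)^{-1}$ is bounded for all $z\ge0$.

Regard $w$ as a map from scalar to vector functions and set $J=Q^Tw$. Then

$$\dot H=-(J+J^T),\qquad\ddot H=2w^2,\qquad J-J^T=[H,v],\qquad[[H,v],v]=-2w^2 .$$

Using $G_z[H,v]G_z=-[G_z,v]$ gives ${\rm tr}(G_z[H,v])^2=-2\,{\rm tr}\,G_zw^2$. Also,

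$${\rm tr}(G_z\dot H)^2=4\,{\rm tr}\,G_zJG_zJ^T+{\rm tr}(G_z[H,v])^2 .$$

It follows that

$$\frac{d^2}{dt^2}{\rm tr}\ln(H+z)=2\,{\rm tr}\,G_zw^2-{\rm tr}(G_z\dot H)^2=4\,{\rm tr}\left[G_z\,w^T(1-QG_zQ^T)w\right]. \tag{20}$$

These identities are used only for the difference between two values of $z$. The operators then have order at most $-3$ and continuous kernels, so the traces converge and are cyclic. The linear growth of $v$ is harmless, since the commutator of $v$ with a continuous kernel vanishes on the diagonal.

Let $R_z$ be $R$ with $z$ added to both $H$ and $-\Delta+m^2$. Its second derivative is

$$\ddot R_z=2\,{\rm tr}(G_z-\Gamma_{m^2+z})w^2-{\rm tr}(G_z\dot H)^2,$$

which is $O(1/z)$ at fixed smooth $u$. Introduce the orthogonal projector $P=1-QG_0Q^T$ and the operator $B=w^TPw$, which obeys $0\le B\le w^2$. Equation (20) gives

$$\ddot R-\ddot R_z=4\,{\rm tr}\left[(G_0-G_z)B\right]-4Y_z-2\left[{\cal G}(m^2)-{\cal G}(m^2+z)\right]\langle w^2\rangle, \tag{21}$$

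where $Y_z={\rm tr}\left[G_zw^TQ(G_0-G_z)Q^Tw\right]$. As $z\to\infty$, only momenta of order $\sqrt z$ contribute to $Y_z$, so each operator can be replaced by its leading symbol:

$$Y_z\to\frac{\langle w^2\rangle}{2}\int\frac{d^2p}{(2\pi)^2}\frac{z}{(p^2+z)^2}=\frac{\langle w^2\rangle}{8\pi}. \tag{22}$$

*Step 2: replacing the propagator by a free one.* Write $\Gamma=\Gamma_1$ and $\gamma=\Gamma-\Gamma_z$, with $z>1$. The operator $\gamma$ is positive, and its kernel obeys $0\le\gamma(r)\le\Gamma(r)$. Summing the planar kernel over images gives, uniformly in the circumference,

$$\Gamma(r)\le C\big(1+\big|\ln|r|\big|\big)e^{-|r|/2},\qquad|\nabla^k\Gamma(r)|\le C|r|^{-k}e^{-|r|/2},\quad k=1,2. \tag{23}$$

The resolvent identity gives

$$G_0\ \ge\ G_1=\Gamma-\Gamma\sigma_t\Gamma+\Gamma\sigma_tG_1\sigma_t\Gamma\ \ge\ \Gamma-\Gamma|\sigma_t|\Gamma .$$

Moreover, ${\rm tr}[(\Gamma_z-G_z)B]=O(1/z)$. With $0\le B\le w^2$, it follows that

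$${\rm tr}\left[(G_0-G_z)B\right]\ge{\rm tr}[\gamma B]-\big\langle|\sigma_t|\;\Gamma(\cdot)^2*w^2\big\rangle-O(1/z). \tag{24}$$

The kernel $\Gamma(r)^2$ is integrable, and $|\sigma_t|\le|\nabla\!\cdot w|+2+2w^2$. By Young's inequality, the middle term is at most $C{\cal E}$.

*Step 3: replacing the projector by a free one.* Let $\perp$ denote rotation by a right angle, and set

$$\tilde Q=e^{-u_t}\nabla^\perp e^{u_t}=\nabla^\perp+b^\perp.$$

Then $Q^T\tilde Q=0$, so $P\tilde Q=\tilde Q$. Furthermore $\tilde Q^T\tilde Q=-\Delta+\tilde\sigma$, where $\tilde\sigma=-\nabla\!\cdot b+b^2$ obeys the same pointwise bound as $\sigma_t$.

Expand $(P-\tilde QX)^T(P-\tilde QX)\ge0$ with $X=\Gamma\nabla^{\perp T}$, and use $\Gamma(-\Delta)\Gamma\le\Gamma$. The result is

$$P\ \ge\ \nabla^\perp\Gamma\nabla^{\perp T}+\left(b^\perp\Gamma\nabla^{\perp T}+\text{transpose}\right)-\nabla^\perp\Gamma\tilde\sigma\Gamma\nabla^{\perp T}. \tag{25}$$

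This may be inserted into ${\rm tr}[\gamma B]={\rm tr}[P\,w\gamma w^T]$, because $w\gamma w^T\ge0$. The second and third terms of (25) contribute in absolute value at most

$$2\big\langle|b||w|\;k_1*|w|\big\rangle\qquad\text{and}\qquad\big\langle|\tilde\sigma|\;k_2*w^2\big\rangle,$$

with $k_1=|\nabla\Gamma|\,\Gamma$ and $k_2=|\nabla\Gamma|\,(\Gamma*|\nabla\Gamma|)$. The latter estimate uses $2|w(r)||w(r')|\le w(r)^2+w(r')^2$. Both kernels are integrable by (23), and $|b|\le1+|w|$. Both contributions are therefore at most $C{\cal E}$.

The first term of (25) carries the ultraviolet logarithm. Its kernel $\Theta_{ij}(r)$ is even in $r$ and symmetric in $i,j$. With $\delta_rw=w(\cdot+r)-w$, its contribution is

$$\langle w_iw_j\rangle\int d^2r\,\Theta_{ij}\gamma-\frac12\int d^2r\,\Theta_{ij}\gamma\,\langle\delta_rw_i\,\delta_rw_j\rangle .$$

The second integral is at most $C\langle|\nabla w|^2\rangle$ in absolute value, by (23) and $\langle|\delta_rw|^2\rangle\le r^2\langle|\nabla w|^2\rangle$. On the plane, rotation symmetry and $-\Delta\Gamma=\delta-\Gamma$ give

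$$\int\Theta_{ij}\gamma=\frac{\delta_{ij}}2\left[\gamma(0)-\int\Gamma\gamma\right].$$

On the cylinder, the images change each side by a bounded amount, uniformly in $z$. Since $\int\Gamma\gamma\le C$ and $\gamma(0)={\cal G}(1)-{\cal G}(z)$, one finds

$${\rm tr}[\gamma B]\ge\frac12\left[{\cal G}(1)-{\cal G}(z)\right]\langle w^2\rangle-C{\cal E}. \tag{26}$$

Insert (22), (24) and (26) into (21). The logarithms of $z$ cancel, and the limit $z\to\infty$ gives

$$\ddot R\ge-2\left[{\cal G}(m^2)-{\cal G}(1)\right]\langle w^2\rangle-C{\cal E}.$$

Integrating twice from $R=\dot R=0$ at $t=0$ yields

$$R\ge-\left[{\cal G}(m^2)-{\cal G}(1)\right]\langle w^2\rangle-C{\cal E}. \tag{27}$$

If $s=0$, the gap of $H$ closes at $t=1$. The bound still holds there, because $R$ is upper semicontinuous in $t$: the operator $\ln H$ is the decreasing limit of $\ln(H+z)$ as $z\to0$.

*Step 4: bounding ${\cal E}$.* Since $w$ is periodic and curl-free, $\langle|\nabla w|^2\rangle=\langle(\nabla\!\cdot w)^2\rangle$. Let $\Sigma$ be the traceless part of the symmetric matrix $\nabla w$. Then

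$$\langle|\Sigma|^2\rangle=\tfrac12\langle|\nabla w|^2\rangle,\qquad |w\cdot\Sigma w|\le w^2|\Sigma|/\sqrt2 .$$

The identity $\langle\nabla\!\cdot(w^2w)\rangle=0$ now gives

$$\left|\langle w^2\,\nabla\!\cdot w\rangle\right|=\left|\langle w\cdot\Sigma w\rangle\right|\le\tfrac12\langle|w|^4\rangle^{1/2}\langle|\nabla w|^2\rangle^{1/2}.$$

Consequently

$$\langle|\nabla w|^2+|w|^4\rangle\le2\langle(\nabla\!\cdot w+w^2)^2\rangle\le4\langle\delta\sigma^2\rangle+16m^2\langle w^2\rangle .$$

Thus ${\cal E}\le17\langle w^2\rangle+4\langle\delta\sigma^2\rangle$. Inserting this into (27) and restoring $K$ proves (19).

### C. The global minimum

Fix $C$ as in (19), set $K=\max(T^2,16Cg)$, and suppose that $|m|\le T$. Equations (18) and (19) give

$$\Omega[u]-\Omega(m)\ge\zeta\langle w^2\rangle+\frac{\langle\delta\sigma^2\rangle}{32g}.$$

By (6), the coefficient $\zeta$ can be written in two ways:

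$$\zeta=\frac{T}{2|m|}-\frac{{\cal G}(m^2)-{\cal G}(K)+C}{2}=\frac{m^2}{8g}+\frac{{\cal G}(K)-C}{2}. \tag{28}$$

It remains to show that (1) guarantees a root of (6) with $\zeta\ge1$.

If $K=T^2$, the first form in (28) together with (4) gives $\zeta=T/(4|m|)+O(1)$. Hence $\zeta\ge1$ whenever $|m|\le\epsilon T$, for a sufficiently small numerical constant $\epsilon<1$. With $c_1=2/(\pi\epsilon^2)$, condition (1) reads

$$\frac{\pi\epsilon^2T^2}{2g}+\ln\frac{\Lambda^2}{g}\ge\ln c_2. \tag{29}$$

If instead $K=16Cg$, then $T^2/g\le16C$, and (29) implies $\ln(\Lambda^2/g)\ge\ln c_2-8\pi\epsilon^2C$. The second form in (28) together with (4) then gives $\zeta\ge1$, provided $c_2$ is large enough.

Finally, a root with $-\epsilon T<m<0$ exists. By (4), the function $F(m)=V'(m^2)-T/(2|m|)$ tends to $-\infty$ as $m\to0^-$. At the other end,

$$8\pi F(-\epsilon T)=\frac{\pi\epsilon^2T^2}{g}-\ln\frac{T^2}{g}+\ln\frac{\Lambda^2}{g}+O(1/\epsilon).$$

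The function $\frac12\pi\epsilon^2x-\ln x$ is bounded below on $x>0$. By (29), the right side is therefore at least $\ln c_2$ minus a numerical constant, and is positive for large $c_2$. This proves the main result.

**Result 2.** *There are numerical constants $c_1,c_2>0$ such that, whenever $T>0$ satisfies (1), the gap equation (6) has a root $m<0$ for which*

$$\Omega[u]-\Omega(m)\ \ge\ \big\langle(\nabla u-m\,e_x)^2\big\rangle+\frac{\langle(\sigma-m^2)^2\rangle}{32g} \tag{30}$$

*for every smooth $u=sx+\text{periodic}$ with $s\le0$.*

A configuration with $s>0$ lies higher by $Ts$ than its mirror image under $x\to-x$. Hence $u=mx$ is the unique global minimum of (17), up to an additive constant in $u$. In particular, it has no unstable mode at any momentum or Matsubara frequency in the whole region (1).

As $T\to\infty$, this minimum has $m\simeq-(2gT)^{1/3}$ and $\Omega\simeq-\frac{\pi}{6}T^2-\frac38(2g)^{1/3}T^{4/3}$, in agreement with Ref. [5]. For $g\le\Lambda^2/c_2$, the non-principal saddle dominates at every temperature, although the principal sheet has no real saddle at all.

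## V. Non-uniform configurations at low temperature

Let $V_0$ be (3) at $T=0$. As $T\to0$, one has $\min_m\Omega(m)\to\min_{y\ge0}V_0(y)$. Since $V_0(0)=0$, there are two cases. Either this minimum is negative and attained at some $y_0>0$, or it equals zero. I construct a better configuration in each case.

### A. An array of wells

Suppose the minimum is at $y_0>0$. Take a smooth, compactly supported bump $U\ge0$, and let $U_\ell$ be its repetition on a square array of large spacing $\ell$, with $1/T$ a multiple of $\ell$. Set $\sigma=y_0-\lambda U_\ell$.

At Bloch momentum $k$, the operator $U_\ell^{1/2}\Gamma_{y_0}U_\ell^{1/2}$ reduces to a positive operator ${\cal B}_k$ on a single bump. With $y=y_0$ in (17),

$$R=\ell^{-2}\,\underset{k}{\rm mean}\ {\rm Tr}\left[\ln(1-\lambda{\cal B}_k)+\lambda{\cal B}_k\right].$$

Let ${\cal B}$ be the corresponding operator for one bump on the plane, and let $\mu>0$ be its largest eigenvalue. The exponential decay of the propagator gives, for all $k$,

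$$\|{\cal B}_k-{\cal B}\|\le\eta\equiv{\rm const}\cdot e^{-\sqrt{y_0}\,\ell/2}.$$

Choose $\lambda=1/(\mu+2\eta)$. Then $\|\lambda{\cal B}_k\|<1$, so $H>0$. Moreover, the largest eigenvalue of each $\lambda{\cal B}_k$ lies within $3\eta/\mu$ of 1.

This $\sigma$ lies on the contour. The principal eigenvalue of $e^{-sx}He^{sx}$ on periodic functions is continuous in $s$, positive at $s=0$, and at most $y_0-s^2$. It therefore vanishes at some $s<0$. The corresponding positive eigenfunction, multiplied by $e^{sx}$, is the required $e^u$.

Since $\ln(1-x)+x\le0$ on $[0,1)$, keeping only the largest eigenvalue gives an upper bound on $R$:

$$\ell^2\left[\frac R2+\frac{\langle(\sigma-y_0)^2\rangle}{16g}\right]\le\frac12\left(1+\ln\frac{3\eta}{\mu}\right)+\frac{\int U^2}{16g\mu^2}. \tag{31}$$

Each well has a bounded cost, while its nearly vanishing eigenvalue gains an amount proportional to $\ell$. Fix $\ell_0$ so large that the right side of (31) is below $-1$ for all $\ell\ge\ell_0$. At low temperature one can choose $\ell\in[\ell_0,2\ell_0]$. Since $V(y_0)\to V_0(y_0)$ and $V'(y_0)\to0$, equation (17) gives

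$$\limsup_{T\to0}\Omega[u]\le V_0(y_0)-\frac1{4\ell_0^2}.$$

### B. Stripes

Now suppose that $\min V_0=0$, and take $u=\alpha\cos kx$ with small $\alpha$. Then $\langle\sigma\rangle=\alpha^2k^2/2$ and $\langle\sigma^2\rangle=k^2\langle\sigma\rangle+O(\alpha^4)$.

The logarithmic determinant per unit length of $-\partial_x^2+\sigma+\omega^2$ is the growth rate $E(\omega)$ of its growing zero-energy solution $\varphi$. As $T\to0$, the Matsubara sum in (17) becomes a convergent integral:

$$\Omega[u]\to\frac{\langle\sigma^2\rangle}{16g}+\int\frac{d\omega}{4\pi}\left[E(\omega)-|\omega|-\frac{\langle\sigma\rangle}{2\sqrt{\omega^2+\Lambda^2}}\right]. \tag{32}$$

Writing $\varphi'/\varphi=u'+|\omega|e^\theta$ with periodic $\theta$ gives

$$\theta'+2|\omega|\sinh\theta=-2u',\qquad E(\omega)=|\omega|\langle\cosh\theta\rangle .$$

The linearized solution $\theta_1$ has amplitude $2\alpha k/\sqrt{k^2+4\omega^2}$. The operator $2|\omega|(\partial_x+2|\omega|)^{-1}$ has norm 1 on bounded functions, so iteration gives $\theta=\theta_1+O(\max|\theta_1|^3)$ uniformly in $\omega$. Therefore

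$$E(\omega)=|\omega|+\frac{2|\omega|\langle\sigma\rangle}{k^2+4\omega^2}+O\!\left(\frac{\alpha^4k^4|\omega|}{(k^2+4\omega^2)^2}\right).$$

The remainder is integrable, and (32) becomes

$$\frac{\alpha^2k^2}{16\pi}\left[\ln\frac{\Lambda^2}{k^2}+\frac{\pi k^2}{2g}\right]+O(\alpha^4). \tag{33}$$

At $k^2=2g/\pi$, the bracket equals $\ln(g_{\rm crit}/2g)$. Thus (33) is negative for $g>g_{\rm crit}/2$ and small $\alpha$. Together, the two cases give the following.

**Result 3.** *For every $g>g_{\rm crit}/2$ there is a $T_0>0$ such that, for $0<T<T_0$, some non-uniform configuration has $\Omega[u]<\min_m\Omega(m)$.*

This range includes both couplings shown in Fig. 1 of Ref. [5], namely $g=g_{\rm crit}$ and $g=2g_{\rm crit}$.

## VI. Conclusions

On the contour (8), the negative coupling O(N) model has a local action and a positive weight for every $N\ge2$, so importance sampling can be applied to it. With free spatial ends, the negative pole mass of Ref. [5] is the slope of $\ln(\phi_1+i\phi_2)$. This explains why only the zero Matsubara mode leaves the principal sheet.

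The non-principal saddle gives the exact lattice free energy under the condition of Result 1. In the continuum it is the unique global minimum of the large N effective action throughout the region (1), which includes all temperatures at weak coupling. For $g>g_{\rm crit}/2$ it is dominant at high temperature but not at low temperature, where non-uniform configurations do better.

These statements have definite limits. Result 2 concerns the effective action obtained by taking $a\to0$ at a fixed smooth configuration, and I have not proved that this limit commutes with minimization. Results 1 and 3 require no such interchange. The constants $c_1,c_2$ have not been evaluated, and the optimal low-temperature configuration has not been identified.

The contour and boundary conditions are also part of the definition of the theory. Periodic spatial boundary conditions would force $s=0$, and other definitions give different large N limits even in quantum mechanics [12]. The present choice reproduces the quantum mechanical limit on which Ref. [5] is based. Whether it also defines a unitary real-time theory remains open.
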